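# The Cai–Choi formula for Cohen–Macaulay, Buchsbaum and arbitrary complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Choi computed the integral cohomology groups of real toric spaces of minimal rank over pure shellable complexes. Fan treated PL spheres, determined the ring, and conjectured that his results hold for all complexes that are Cohen–Macaulay over $\mathbb F_2$. We prove this conjecture. More generally, the Cai–Choi formula holds for every real toric space up to a factor $2^\delta$, where $\delta$ is the rank minus the depth of the face ring, and this factor is optimal. For Buchsbaum complexes in minimal rank we obtain an exact formula. The method also produces a smooth toric variety that is not an M-variety.

## 1. Introduction

### Notation

Let $K$ be a simplicial complex on $[m]$, let $G=\mathbb F_2^n$, and let $V=\operatorname{Hom}(G,\mathbb F_2)$. Let $\lambda:\mathbb F_2^m\to G$ be a linear surjection with columns $\lambda_i$, such that $(\lambda_i)_{i\in\sigma}$ is linearly independent for every $\sigma\in K$. Then $n\ge\dim K+1$. The associated *real toric space* is
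$$Y=\mathbb R\mathcal Z_K/\ker\lambda,\qquad \mathbb R\mathcal Z_K=(D^1,S^0)^K .$$

For $\varepsilon\in\mathbb F_2^m$, the character $g\mapsto(-1)^{\varepsilon\cdot g}$ of $\ker\lambda$ defines a local system $\mathbb Z_\varepsilon$ on $Y$. Constant coefficients correspond to $\varepsilon=0$. For $v\in V$, let $K_v$ be the full subcomplex on
$$\omega(v)=\{i: v(\lambda_i)+\varepsilon_i=1\}.$$
Put
$$\mathcal C^q=\bigoplus_{v\in V}\widetilde C^{q-1}(K_v;\mathbb Z),\qquad \mathcal H^q=\bigoplus_{v\in V}\widetilde H^{q-1}(K_v;\mathbb Z),\qquad H^q=H^q(Y;\mathbb Z_\varepsilon).$$
We write $\partial$ for the simplicial coboundary and $\mathcal Z^q\subset \mathcal C^q$ for the cocycles. A cochain is written $c=\sum c_\sigma t_\sigma$. Here the symbols $t_i$ anticommute for distinct indices, $t_\sigma$ is their ordered product, and $t_\sigma=0$ for $\sigma\notin K$.

For an abelian group $A$, put $\overline A=A/\{a:2a=0\}\cong 2A$. By the universal coefficient theorem, $\overline{H^*}$ and the mod 2 Betti numbers of $Y$ determine the groups $H^*$. There are natural maps
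$$\psi:\mathcal Z^q\to H^q,\qquad \Psi:\mathcal H^q\to\overline{H^q},$$
defined in §2. For $\varepsilon=0$ they are the maps used by Fan [Fa].

### Previous results

The following results concern $\varepsilon=0$.

* After inverting 2, $H^q\cong\mathcal H^q$ for every $K$ (Suciu–Trevisan [ST] over $\mathbb Q$, Choi–Park [CP]).
* If $K$ is Cohen–Macaulay over $\mathbb F_2$ of dimension $n-1$, then $H^*(Y;\mathbb F_2)$ is the face ring on generators $x_1,\dots,x_m$ modulo the linear forms $\sum_i v(\lambda_i)x_i$. Its Betti numbers form the $h$-vector of $K$ (Davis–Januszkiewicz [DJ, Theorem 5.12]).
* If $K$ is pure shellable of dimension $n-1$, then $\overline{H^q}\cong\mathcal H^q$. This is the main theorem of Cai and Choi [CC].
* If $K$ is a PL sphere of dimension $n-1$, then $\psi$ is surjective, $\Psi$ is a ring isomorphism, and the cup product is given by formula (1) below [Fa, Theorems 2.6, 2.12, 2.13]. Fan conjectures the same when $K$ is only Cohen–Macaulay over $\mathbb F_2$ [Fa, Conjecture 2.14].

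For general $(K,\lambda)$, cochain algebra models are known [Fr, Fa], but I know of no extension of the Cai–Choi formula. A motivic version in the pure shellable case appears in [LP]. An algorithm for twisted coefficients on smooth projective toric varieties appears in [LLX].

### New results

Let $\varepsilon=0$. For $c\in\mathcal C^q$, define $\mu(c)\in H^q(Y;\mathbb F_2)$ by replacing each $t_\sigma$ with $x_\sigma=\prod_{i\in\sigma}x_i$.

Given cocycles $a$ on $K_u$ and $b$ on $K_v$, put $S=\omega(u)\cap\omega(v)$ and
$$a*b=\sum_{\sigma\cap S=\tau\cap S=\emptyset}a_\sigma b_\tau\,t_\sigma t_\tau,\qquad
e(a,b)=\sum_{k\in S}\ \sum_{\min(\sigma\cap S)=\min(\tau\cap S)=k}a_\sigma b_\tau\, x_\sigma x_{\tau\setminus k}.$$
Here $a*b$ is a cocycle on $K_{u+v}$, and $e(a,b)$ is a mod 2 class on $Y$. Let $\beta$ denote the integral Bockstein.

**Theorem A (Fan's conjecture).** *Let $K$ be Cohen–Macaulay over $\mathbb F_2$ of dimension $n-1$.*

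1. *For every $\varepsilon$, the map $\psi$ is surjective and $\Psi$ is an isomorphism.*
2. *For $\varepsilon=0$ we have $\ker\psi=\partial(\ker\mu)$ and*
$$\psi(a)\,\psi(b)=\psi(a*b)+\beta\,e(a,b).\tag{1}$$
*In particular, $\Psi:(\mathcal H^*,*)\to\overline{H^*}$ is a ring isomorphism.*

For arbitrary $K$, put
$$\operatorname{depth}K=\min\{|\tau|+q:\ \tau\in K,\ \widetilde H^{q-1}(\operatorname{lk}\tau;\mathbb F_2)\ne0\},\qquad \delta=n-\operatorname{depth}K\ge0 .$$
By Hochster's formula, $\operatorname{depth}K$ is the depth of $\mathbb F_2[K]$. By Reisner's criterion, $\delta=0$ is exactly the hypothesis of Theorem A. See [St] for both.

**Theorem B (all real toric spaces).** *For all $K,\lambda,\varepsilon$ and $q$, the cokernel of $\psi$ is killed by $2^\delta$, and there is a homomorphism $\Phi:\overline{H^q}\to\mathcal H^q$ with*
$$\Phi\Psi=2^\delta,\qquad\Psi\Phi=2^\delta .$$
*Consequently, if the 2-primary torsion subgroups of $\overline{H^q}$ and $\mathcal H^q$ are $\bigoplus\mathbb Z/2^{a_i}$ and $\bigoplus\mathbb Z/2^{b_i}$, with exponents in decreasing order and padded by zeros, then $|a_i-b_i|\le\delta$ for all $i$.*

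*For every $\delta\ge0$, equality occurs for a closed 3-manifold $Y$ over a simplicial 2-sphere.*

An $(n-1)$-dimensional complex is *Buchsbaum* over $\mathbb F_2$ if $\widetilde H^{q-1}(\operatorname{lk}\tau;\mathbb F_2)=0$ whenever $\tau\neq\emptyset$ and $q<n-|\tau|$. All triangulated manifolds, with or without boundary, are Buchsbaum. Fix a basis $v_1,\dots,v_n$ of $V$ and put $v_I=\sum_{i\in I}v_i$. For $J\subset[n]$, define
$$\rho_J:\widetilde C^{q-1}(K)\to\mathcal C^q,\qquad \rho_J(c)=\sum_{I\subset J}(-1)^{|I|}\,c|_{K_{v_I}},$$
where the $I$-th term lies in the summand indexed by $v_I$.

**Theorem C (Buchsbaum complexes).** *Let $K$ be Buchsbaum over $\mathbb F_2$ of dimension $n-1$, and let $\varepsilon$ be arbitrary. There is a long exact sequence*
$$\cdots\to\bigoplus_{|J|\ge q}\widetilde H^{q-1}(K)\longrightarrow\mathcal H^q\oplus\bigoplus_{|J|\ge q}\overline{\widetilde H^{q-1}(K)}\longrightarrow\overline{H^q}\longrightarrow\bigoplus_{|J|\ge q+1}\widetilde H^{q}(K)\to\cdots$$
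*whose first map sends the copy $c_J$ of $c$ in the $J$-th summand to $(\rho_Jc,\,-2^{|J|-q}c_J)$. If $H^*(K;\mathbb Z)$ has no 2-torsion, then*
$$\overline{H^q}\cong\Big(\mathcal H^q\oplus\bigoplus_{|J|>q}\widetilde H^{q-1}(K)\Big)\Big/\big\langle\rho_Jc-2^{|J|-q}c_J\big\rangle.\tag{2}$$
*In all cases $\overline{H^*}$ is the cohomology of the cokernel of the explicit map (6) below. Moreover, with $k_j=\dim\widetilde H^{j-1}(K;\mathbb F_2)$,*
$$\dim H^q(Y;\mathbb F_2)=h_q(K)+\binom nq\sum_{j<q}(-1)^{q-j-1}k_j+k_q\sum_{p>q}\binom np .\tag{3}$$

Formula (3) comes from the degeneration of a spectral sequence. This degeneration fails in general, which has the following consequence.

**Theorem D.** *There is a smooth, non-complete toric variety $X$ of dimension 6 with*
$$\dim H^*(X(\mathbb R);\mathbb F_2)<\dim H^*(X(\mathbb C);\mathbb F_2).$$

Hower [Ho] found a singular example. Theorem D contradicts [Fr, Theorem 1.2], and §8 identifies the gap in that proof. The algebra model [Fr, Theorem 1.1], which we use in §5, is not affected.

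The method is to treat the cochains of $Y$ and of the $K_v$ as two lattices in one rational complex, and to cancel generators in both at once. Modulo 2 this leads to a filtration of the type studied in [BFMH]. In §6 we use the décalage operator of Berthelot and Ogus [BO].

## 2. The cochains of $Y$

Let $F$ be the group of functions $G\to\mathbb Z$. Put
$$(T_if)(g)=(-1)^{\varepsilon_i}f(g+\lambda_i),\qquad F_\sigma=\{f\in F:\ T_if=-f\text{ for all }i\in\sigma\}.$$
The cellular cochain complex of $Y$ with coefficients in $\mathbb Z_\varepsilon$ is
$$C^q=\bigoplus_{\sigma\in K,\,|\sigma|=q}t_\sigma F_\sigma,\qquad d(t_\sigma f)=\sum_{i\notin\sigma}t_it_\sigma(1-T_i)f .$$

Indeed, the cells of $\mathbb R\mathcal Z_K$ are the $\mathbb F_2^m$-translates of the cubes $Q_\sigma=(D^1)^\sigma\times\{1\}^{[m]\setminus\sigma}$. For $i\in\sigma$, the $i$-th reflection $r_i$ reverses the orientation of $Q_\sigma$. The boundary of $Q_\sigma$ is the alternating sum of the chains $(1-r_i)Q_{\sigma\setminus i}$. A cochain $c$ is $\ker\lambda$-equivariant exactly when the functions $g\mapsto(-1)^{\varepsilon\cdot g}c(gQ_\sigma)$ descend to $G$. This gives the description above.

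Let $\chi_v=(-1)^v\in F$. Then $T_i\chi_v=-\chi_v$ for $i\in\omega(v)$, and $T_i\chi_v=\chi_v$ otherwise. Sending a cochain $c$ on $K_v$ to $c\chi_v$ therefore defines an injection
$$j:\mathcal C\to C\qquad\text{with}\qquad dj=2j\partial .$$
Set $\psi(z)=[jz]$. Since $2\psi(\partial c)=0$, the map $\psi$ induces $\Psi$.

Finally, put
$$E^q=2^q\,j(\mathcal C^q).$$
This is a subcomplex of $C$. We identify it with $(\mathcal C,\partial)$ by $c\mapsto2^qjc$. Under this identification, $\Psi[e]=[2^{-q}e]$.

## 3. Pairs of lattices

A *pair* $(C,E)$ is a bounded complex $C$ of finitely generated free modules over $\mathbb Z$ or $\mathbb Z_{(2)}$, together with a subcomplex $E$ such that $C/E$ is a finite 2-group.

By the Smith normal form, each $C^q$ has an *adapted basis*. This is a basis $(b)$ with *weights* $w(b)\ge0$ such that $(2^{w(b)}b)$ is a basis of $E^q$. Put $W_{-1}=0$ and, for $p\ge0$,
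$$W_p=\{c\in C:2^pc\in E\},\qquad \operatorname{gr}_pC=(W_p+2C)/(W_{p-1}+2C).$$
The module $W_p$ is spanned by the elements $2^{\max(w(b)-p,0)}b$. Hence the complex $\operatorname{gr}_pC$ has as an $\mathbb F_2$-basis the classes of the $b$ of weight $p$.

**Lemma 1.** *Let $(C,E)$ be a pair over $\mathbb Z_{(2)}$.*

(a) *If the classes of elements $b_\alpha\in W_{p_\alpha}\cap C^q$ form a basis of $\bigoplus_p\operatorname{gr}_pC^q$, then the $b_\alpha$ form an adapted basis with weights $p_\alpha$.*

(b) *There is a map of pairs $(C,E)\to(M,M')$ such that $C\to M$, $E\to M'$ and all $\operatorname{gr}_pC\to\operatorname{gr}_pM$ are surjective quasi-isomorphisms, and every $\operatorname{gr}_pM$ has zero differential.*

*Proof.* (a) The $b_\alpha$ form a basis modulo 2, hence a basis. The elements $2^{p_\alpha}b_\alpha$ lie in $E^q$ and span a submodule of index $2^{\sum p_\alpha}$ in $C^q$. Since $\sum p_\alpha=\sum_pp\dim\operatorname{gr}_pC^q$, this is also the index of $E^q$.

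(b) Suppose the class of $c\in W_p\cap C^q$ has nonzero differential in $\operatorname{gr}_pC$. By (a), $c$ and $dc$ belong to adapted bases, both with weight $p$. Divide $C$ by the acyclic complex $\langle c,dc\rangle$, and divide $E$ by the acyclic complex
$$E\cap\langle c,dc\rangle=2^p\langle c,dc\rangle .$$
The result is again a pair. Its graded complex is obtained by dividing by the acyclic complex spanned by the classes of $c$ and $dc$. Now use induction on the rank. ∎

We call $(M,M')$ a *minimal model*. An adapted basis of $M^q$ has exactly $\dim H^q(\operatorname{gr}_pC)$ elements of weight $p$.

## 4. The graded complex and the depth bound

Return to the complexes of §2. For $\sigma\in K$, let $G_\sigma$ be the span of $(\lambda_i)_{i\in\sigma}$, and let $V_\sigma\subset V$ be its annihilator. Let $\iota_i$ be contraction with $\lambda_i$ on $\Lambda V$, and put $\iota_\sigma=\prod_{i\in\sigma}\iota_i$.

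**Lemma 2.** *$(C,E)$ is a pair, and $\operatorname{gr}_pC$ is the mod 2 Ishida complex*
$$I_p^q=\bigoplus_{|\sigma|=q}t_\sigma\,\Lambda^{p-q}V_\sigma,\qquad d(t_\sigma\alpha)=\sum_{i\notin\sigma}t_it_\sigma\,\iota_i\alpha .$$

*Proof.* Let $|\sigma|=q$. By linear independence, $\{v:\sigma\subset\omega(v)\}$ is a coset $u_0+V_\sigma$. Then $F_\sigma$ is $\chi_{u_0}$ times the group of functions on $G/G_\sigma$.

Choose a basis $u_1,\dots,u_{n-q}$ of $V_\sigma$. The functions
$$f_J=\chi_{u_0}\prod_{k\in J}\frac{1-\chi_{u_k}}2,\qquad J\subset[n-q],$$
form a basis of $F_\sigma$. By triangularity, the $2^{|J|}f_J$ form a basis of the span of the characters lying in $F_\sigma$. So the $t_\sigma f_J$ form an adapted basis with weights $q+|J|$.

Modulo 2, $F_\sigma$ becomes the space of functions $G/G_\sigma\to\mathbb F_2$. The image of $W_p$ in it consists of the polynomial functions of degree at most $p-q$. The associated graded of this degree filtration is $\Lambda V_\sigma$. The operator $1-T_i$ becomes the finite difference in the direction $\lambda_i$, which induces $\iota_i$. ∎

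**Lemma 3.** *We have $H^q(I_p)=0$ unless $q\le p\le q+\delta$.*

*If $K$ is Buchsbaum of dimension $n-1$, then the chain map $t_\sigma\otimes\alpha\mapsto t_\sigma\iota_\sigma\alpha$ induces a map*
$$\widetilde H^{q-1}(K;\mathbb F_2)\otimes\Lambda^pV\to H^q(I_p)$$
*that is bijective for $q<p$ and injective for $q=p$.*

The second statement is a form of results of Schenzel [Sc] and Novik–Swartz [NS]. We prove both statements directly.

*Proof.* Clearly $I_p^q=0$ for $p<q$. Consider the double complex
$$D=\bigoplus_{\tau\subset\sigma\in K}\Lambda^pV_\tau ,$$
where the summand $(\tau,\sigma)$ has total degree $|\sigma|-|\tau|$. One differential adds a vertex to $\sigma$ and the other deletes a vertex from $\tau$. Both act on coefficients by inclusion. Map $D$ to $I_p$ by $\alpha\mapsto t_\sigma\iota_\sigma\alpha$ on the summands $(\emptyset,\sigma)$, and by zero on the others.

This map is a quasi-isomorphism. To see this, fix $\sigma$, extend $(\lambda_i)_{i\in\sigma}$ to a basis of $G$, and take the dual basis of $V$. For a monomial $\alpha$ in this basis, put $\sigma'=\{i\in\sigma:\iota_i\alpha=0\}$. Then $\alpha\in\Lambda^pV_\tau$ if and only if $\tau\subset\sigma'$. So, for the second differential, the part spanned by $\alpha$ is the augmented chain complex of the simplex $\sigma'$. It is exact unless $\sigma'=\emptyset$. The operator $\iota_\sigma$ maps the monomials with $\sigma'=\emptyset$ bijectively onto a basis of $\Lambda^{p-|\sigma|}V_\sigma$, and it kills the others. This proves the claim.

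Now filter $D$ by $|\tau|$. The graded piece belonging to $\tau$ has degree-$q$ cohomology
$$\widetilde H^{q-1}(\operatorname{lk}\tau;\mathbb F_2)\otimes\Lambda^pV_\tau .$$
If this is nonzero, then $p\le n-|\tau|$ and $|\tau|+q\ge n-\delta$. Hence $p\le q+\delta$.

In the Buchsbaum case, a nonzero term with $\tau\ne\emptyset$ requires $q\ge n-|\tau|\ge p$. So the quotient of $D$ by the subcomplex with $\tau=\emptyset$ has no cohomology in degrees below $p$. The long exact sequence gives the second statement. ∎

**Proof of Theorem B, except sharpness.** First localize at 2 and take a minimal model. By Lemmas 2 and 3,
$$2^{q+\delta}M^q\subset M'^q\subset2^qM^q\qquad\text{for all }q.\tag{4}$$
The map $\Psi$ is identified with the map $H^q(M')\to\overline{H^q(M)}$ given by $[e]\mapsto[2^{-q}e]$.

For a cocycle $z\in M^q$, put
$$\Phi[z]=[2^{q+\delta}z]\in H^q(M').$$
If $2z=dy$, then $2^{q+\delta}z=d(2^{q-1+\delta}y)$, and $2^{q-1+\delta}y\in M'^{q-1}$ by (4). So $\Phi$ is well defined on $\overline{H^q(M)}$. Both composites of $\Phi$ and $\Psi$ are multiplication by $2^\delta$.

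Since $E\to M'$ is a surjective quasi-isomorphism, $2^{q+\delta}z$ lifts to a cocycle $e\in E^q$. Then $2^{-q}e$ maps to $2^\delta z$. Hence $2^\delta[z]$ lies in the image of $\psi$.

After inverting 2 we have $E=C$, so $\psi$ is surjective and $\Psi$ is bijective. It follows that $2^\delta$ kills the cokernel of $\psi$ over $\mathbb Z$.

The map $\Phi$ over $\mathbb Z_{(2)}$ and the map $2^\delta\Psi^{-1}$ over $\mathbb Z[\frac12]$ agree over $\mathbb Q$. A finitely generated abelian group $A$ is the fibre product $A_{(2)}\times_{A_{\mathbb Q}}A[\frac12]$. So these two maps define $\Phi$ over $\mathbb Z$.

Finally, $2^\delta$ times either 2-primary torsion group is a subquotient of the other. Passing to a subquotient of a finite abelian 2-group does not increase any of its ordered exponents. Hence $|a_i-b_i|\le\delta$. ∎

The case $\delta=0$ is Theorem A(1).

## 5. Products

Let $\varepsilon=0$. Let $A$ be the ring generated by the function ring $F$, in degree 0, and by $t_1,\dots,t_m$, in degree 1, subject to
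$$t_it_k=-t_kt_i\ \ (i\ne k),\qquad t_\sigma=0\ \ (\sigma\notin K),\qquad ft_i=t_i\,T_if .$$
Its differential is the graded commutator with $\sum t_i$. Explicitly,
$$d(t^\alpha f)=\sum_it_it^\alpha\big(1-(-1)^{\alpha_i}T_i\big)f.\tag{5}$$
Franz proved that $A$ is quasi-isomorphic to the cochain algebra of $Y$ [Fr, Theorem 1.1]; his generators are our $-t_i$. The model of [Fa, Theorem 2.2] is the same algebra in different generators. Modulo 2, $t_i$ represents $x_i$. As in [Fa], we compute products in this model.

By (5), $C$ is a subcomplex of $A$, and the inclusion is a quasi-isomorphism. Indeed, filter by the size of the support of $\alpha$. Since $F$ is free over $\mathbb Z[G_\sigma]$, the piece with support $\sigma$ is a direct sum of tensor powers of the complex
$$R\xrightarrow{1+T}R\xrightarrow{1-T}R\xrightarrow{1+T}\cdots,\qquad R=\mathbb Z[T]/(T^2-1),$$
which starts in degree 1. This complex is exact except at its first term. So the cohomology of the piece is $t_\sigma F_\sigma$.

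**Proof of Theorem A(2).** We first prove Fan's formula (1), for arbitrary $(K,\lambda)$.

Put $w=u+v$, and let $A_w$ be the span of the monomials $t^\alpha\chi_w$. By (5), on $A_w$ we have $d=2d'$ with $d'=\sum_id_i$. Here $d_i$ is left multiplication by $t_i$ if $\alpha_i+w(\lambda_i)$ is odd, and is zero otherwise.

For $i\in S$ we have $w(\lambda_i)=0$. So $d'$ does not change $S\cap\operatorname{supp}\alpha$. Thus $A_w=A_w^\circ\oplus A_w^+$ as a complex, according to whether this set is empty or not.

For a monomial $y\in A_w^+$, let $k=\min(S\cap\operatorname{supp}\alpha)$. If $\alpha_k$ is odd, put $h(y)=0$. If $\alpha_k$ is even, write $y=t_ky'$ and put $h(y)=y'$. This does not change the support. On monomials with this value of $k$,
$$d_kh+hd_k=1,\qquad d_ih+hd_i=0\quad(i\ne k).$$
Hence $d'h+hd'=1$ on $A_w^+$.

Decompose the cocycle $(a\chi_u)(b\chi_v)\in A_w$ as $z^\circ+z^+$. A face of $K_v$ disjoint from $S$ is disjoint from $\omega(u)$, so its monomial commutes with $\chi_u$. Therefore $z^\circ=(a*b)\chi_w$.

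The other component is $z^+=d'hz^+=\frac12d(hz^+)$. It represents the integral Bockstein of the class of $hz^+$ modulo 2. A term $t_\sigma t_\tau$ contributes to $hz^+$ exactly when the least element of $S\cap(\sigma\cup\tau)$ lies in both $\sigma$ and $\tau$. So that class is $e(a,b)$. This proves (1).

Now assume $\delta=0$. Since $j\partial c=\frac12d(jc)$, and $jc$ represents $\mu(c)$ modulo 2, we have
$$\psi(\partial c)=\beta\mu(c).$$
Thus $\partial(\ker\mu)\subset\ker\psi$.

Conversely, let $\psi(z)=0$. Injectivity of $\Psi$ gives $z=\partial c$. Then $\beta\mu(c)=0$, so $\mu(c)$ is the reduction of an integral class. Surjectivity of $\psi$ gives a cocycle $z'$ with $\mu(z')=\mu(c)$. Hence $z=\partial(c-z')\in\partial(\ker\mu)$.

Finally, $2\beta=0$, so (1) shows that $\Psi$ is multiplicative. ∎

Fan writes the last term of (1) as the class of a coboundary $\partial c$ for which $\mu(c)\equiv e(a,b)$ modulo reductions of integral classes. Such a $c$ exists by Theorem A(1), and $\psi(\partial c)=\beta\mu(c)$ shows that the two formulations agree. This proves all parts of [Fa, Conjecture 2.14].

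## 6. Buchsbaum complexes

For a torsion-free complex $N$, the décalage [BO] is
$$(\eta N)^q=\{y\in2^qN^q:\ dy\in2^{q+1}N^{q+1}\}.$$
Its cocycles are the $2^qz$ with $dz=0$. Such a cocycle is a coboundary exactly when $2z$ is a coboundary in $N$. Thus $H^q(\eta N)\cong\overline{H^q(N)}$ naturally, and $\eta$ preserves quasi-isomorphisms. The inclusion $E\subset\eta C$ induces $\Psi$.

Put $P^q=\widetilde C^{q-1}(K;\mathbb Z)$. Let $P_r\subset P$ be the subcomplex that equals $P$ in degrees below $r$, consists of the cocycles in degree $r$, and vanishes above $r$. Then $2^rP_r\subset\eta P_r$. Consider the injective chain map
$$\bigoplus_{J\subset[n]}P_{|J|}\longrightarrow\mathcal C\oplus\bigoplus_{J\subset[n]}\eta P_{|J|},\qquad c_J\mapsto(\rho_Jc,\ -2^{|J|}c_J).\tag{6}$$

**Proof of Theorem C.** *Step 1: a map of pairs.* Define chain maps $\pi_J:P\to C$ by
$$\pi_J(t_\sigma)=t_\sigma\prod_{i\in\sigma}(1-T_i)\,s_J,\qquad s_J=\prod_{k\in J}\frac{1-\chi_{v_k}}2 .$$
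The operator $\prod_{i\in\sigma}(1-T_i)$ multiplies $\chi_v$ by $2^{|\sigma|}$ if $\sigma\in K_v$, and kills it otherwise. Expanding $s_J$ shows that $2^{|J|}\pi_J=\rho_J$ under the identification $E=\mathcal C$. So we obtain a map of pairs
$$\pi:(N,N')\to(C,E),\qquad N=\bigoplus_JP_{|J|},\quad N'=\bigoplus_J2^{|J|}P_{|J|}.$$

We have $\operatorname{gr}_pN=(P_p/2)\otimes\Lambda^pV$, and $\operatorname{gr}_p\pi$ is the restriction of the chain map in Lemma 3. The cocycles form a direct summand of $P^p$, so $P_p/2$ is a subcomplex of $P/2$. It agrees with $P/2$ below degree $p$ and vanishes above degree $p$. Hence $H^q(P_p/2)\to H^q(P/2)$ is bijective for $q<p$ and injective for $q=p$. By Lemma 3,
$$H^q(\operatorname{gr}_p\pi)\text{ is always injective, and is bijective for }p\ne q.\tag{7}$$

*Step 2: a quasi-isomorphism.* We claim that the map
$$\operatorname{coker}\big(N'\xrightarrow{(\pi,-1)}E\oplus\eta N\big)\longrightarrow\eta C,\qquad (e,y)\mapsto e+\pi y,$$
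is a quasi-isomorphism. Its source is the cokernel of (6). After inverting 2 the claim is clear, because then $N'=\eta N$ and $E=\eta C$. So localize at 2.

Replace $(C,E)$ by a minimal model $(M,M')$. By the Smith normal form, each $P_r$ is the direct sum of a contractible complex and a complex whose differential is divisible by 2. Replace $P_r$ by the second summand, and keep the notation $N,N'$. These replacements induce compatible quasi-isomorphisms on all four complexes in the claim, and they preserve (7).

Now $\operatorname{gr}N$ and $\operatorname{gr}M$ both have zero differential. By (7) and Lemma 1(a), an adapted basis of $N^q$ maps to part of an adapted basis of $M^q$ whose remaining elements all have weight $q$. Thus
$$M^q=N^q\oplus U^q,\qquad M'^q=N'^q\oplus2^qU^q$$
for some submodule $U^q$. By (4),
$$d(2^qU^q)\subset M'^{q+1}\subset2^{q+1}M^{q+1}.$$
Together with $dN\subset2N$, this gives $dM\subset2M$. Hence $(\eta M)^q=2^qM^q$ and $(\eta N)^q=2^qN^q$. The decompositions above now show that
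$$0\to N'\to M'\oplus\eta N\to\eta M\to0$$
is exact. This proves the claim.

*Step 3: the formulas.* The group $H^q(P_r)$ is $\widetilde H^{q-1}(K)$ for $q\le r$ and is zero otherwise. So the long exact sequence of (6) is the one stated in the theorem.

If $H^*(K)$ has no 2-torsion, the first map of that sequence is injective in every degree. The summands with $|J|=q$ cancel in its cokernel, and we obtain (2).

Since $dM\subset2M$, we have
$$\dim H^q(Y;\mathbb F_2)=\operatorname{rank}M^q=\sum_p\dim H^q(I_p).$$
For $p>q$, the summand equals $\binom npk_q$ by Lemma 3. The Euler characteristic of $I_q$ is
$$\sum_{\sigma\in K}(-1)^{|\sigma|}\binom{n-|\sigma|}{q-|\sigma|}=(-1)^qh_q(K).$$
Hence $\dim H^q(I_q)=h_q(K)+\binom nq\sum_{j<q}(-1)^{q-j-1}k_j$. This proves (3). ∎

## 7. Sharpness and examples

In this section $\varepsilon=0$.

### Sharpness in Theorem B

Let $r\ge1$, and let $G$ have basis $e_0,\dots,e_r,e_\infty$. Take two vertices $a,b$ with $\lambda_a=\lambda_b=e_0$. Join them by the following internally disjoint paths:

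* one path $a,p_1,\dots,p_r,b$, with $\lambda_{p_k}=e_k$;
* $r$ paths $a,c_k,b$, with $\lambda_{c_k}=e_0+e_k$ for $1\le k\le r$.

Embed this graph in $S^2$. Cone off each region from a new vertex with vector $e_\infty$. This gives a simplicial 2-sphere $K$ and a closed 3-manifold $Y$. Here $n=r+2$ and $\delta=r-1$.

The vertex set of $Y$ is $G$. The two edges of types $a$ and $b$ joining $0$ to $e_0$ form a loop $\ell$. With a suitable orientation of $\ell$, a cochain $\sum t_if_i$ takes the value $f_b(0)-f_a(0)$ on it.

*The class of $\ell$ is torsion.* If $v(e_0)=0$, neither $a$ nor $b$ lies in $K_v$. If $v(e_0)=1$, they lie in the same component of $K_v$: use $c_k$ if $v(e_k)=0$ for some $1\le k\le r$, and use the long path otherwise. So $\psi(\mathcal Z^1)$ vanishes on $\ell$. It spans $H^1(Y;\mathbb Q)$, which proves the assertion.

*Its order is divisible by $2^r$.* Let $\xi_0,\dots,\xi_r:G\to\{0,1\}\subset\mathbb Z$ be the coordinates along $e_0,\dots,e_r$, and let $\chi=(-1)^{\xi_0+\dots+\xi_r}$. Put
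$$f_b=\chi,\qquad f_{p_k}=2^{r-k+1}\chi\,\xi_0\,\xi_{k+1}\cdots\xi_r ,$$
and put $f_i=0$ at all other vertices. Then $f_i\in F_{\{i\}}$ for every $i$. The cocycle condition on an edge $\{i,i'\}$ is $(1-T_i)f_{i'}=(1-T_{i'})f_i$. We check it edge by edge.

* On $\{p_r,b\}$, both sides equal $2\chi$.
* On $\{p_k,p_{k+1}\}$, both sides equal $2^{r-k+1}\chi\,\xi_0\,\xi_{k+2}\cdots\xi_r$.
* On $\{a,p_1\}$, both sides vanish modulo $2^r$.
* On all other edges both sides vanish, because $\chi$ is invariant under $e_0+e_k$ and every $f_i$ is invariant under $e_\infty$.

So we have a cocycle modulo $2^r$ with value 1 on $\ell$, which proves the assertion.

It follows that $H_1(Y;\mathbb Z)$, and hence $H^2$, contains an element of order $2^r$. So $\overline{H^2}$ contains an element of order $2^\delta$. But $\mathcal H^2=\bigoplus_vH^1(K_v)$ is torsion-free. Thus $a_1-b_1=\delta$, which completes the proof of Theorem B. ∎

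### The correction term in Theorem C

Let $n\ge3$ and $m=2^n-1$. Let $K$ have vertex set $\mathbb Z/m$ and facets $\{i,\dots,i+n-1\}$. Identify $G$ with $\mathbb F_{2^n}$, and put $\lambda_i=\zeta^i$ for a generator $\zeta$ of the multiplicative group. Any $n$ consecutive powers of $\zeta$ form a basis.

The vertex links of $K$ are shellable balls, so $K$ is Buchsbaum. Collapsing through the edges $\{i,i+k\}$ for $k=n-1,\dots,2$ shows that $K\simeq S^1$.

The multiplicative group acts simply transitively on $V\setminus0$. So each $v\ne0$ vanishes on exactly one block of $n-1$ consecutive $\lambda_i$. Cut the cyclic order at that block. Consecutive vertices of $K_v$ then have distance at most $n-1$. Delete them in order. Until one vertex is left, the deleted vertex has a nonempty simplex as its link. So $K_v$ is contractible.

Thus $\mathcal H^q=0$ for all $q>0$. Nevertheless, (2) gives $\overline{H^2}\cong\bigoplus_{|J|>2}\mathbb Z/2^{|J|-2}$. Also $H^1=0$, and (3) gives $\dim H^1(Y;\mathbb F_2)=2^n-n-1$. Therefore
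$$H^2(Y;\mathbb Z)\cong\bigoplus_{k=2}^n(\mathbb Z/2^{k-1})^{\binom nk}.$$

### Flat manifolds

A flat $d$-manifold of diagonal type with holonomy $(\mathbb Z/2)^k$ is a quotient of $(S^1)^d$ by a freely acting rank-$k$ subgroup of $(\mathbb Z/2)^{2d}$. Here each circle carries its two coordinate reflections [LPS, §2].

Such a manifold is a real toric space over the boundary of the $d$-dimensional cross-polytope, with $n=2d-k$ and $\delta=d-k$. Every nonempty $K_v$ is a sphere or is contractible. By Theorem B, the torsion in the integral cohomology is killed by $2^{d-k+1}$.

Generalized Hantzsche–Wendt manifolds have $k=d-1$ and are of diagonal type [RS, Theorem 3.1]. So in every dimension, the torsion in their integral cohomology is killed by 4.

## 8. Proof of Theorem D

Let $n=6$ and $I=\bigoplus_pI_p$. Since $I$ is the associated graded of $C/2$, we always have $\dim H^q(Y;\mathbb F_2)\le\dim H^q(I)$. We construct a fan for which this inequality is strict in degree 2.

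**Step 1: seven subspaces.** Give $V$ a symplectic basis $y_1,y_2,y_3,z_1,z_2,z_3$, with $\langle y_i,z_i\rangle=1$. The following seven triples span isotropic 3-dimensional subspaces $V_1,\dots,V_7$, whose sum is $V$:
$$\begin{aligned}
&(y_1+az_2+bz_3,\ y_2+az_1,\ y_3+bz_1), && a,b\in\mathbb F_2,\\
&(z_1,\ y_2+cz_3,\ y_3+cz_2), && c\in\mathbb F_2,\\
&(z_1,\ z_2,\ z_3).
\end{aligned}$$
Multiply the entries of each triple. The sums of these products over the three rows are, respectively,
$$z_1(y_2z_2+y_3z_3)+z_1^2(y_1+z_2+z_3),\qquad z_1(y_2z_2+y_3z_3+z_2z_3),\qquad z_1z_2z_3 .$$
As a function on $G$, their total is $z_1(y_1+z_2+z_3)$.

Let $B=F/2$, and let $B_j\subset B$ be the algebra of functions generated by $V_j$. Then $\operatorname{gr}(\sum B_j)$ contains $\sum\Lambda V_j$, and it also contains $z_1\wedge(y_1+z_2+z_3)$. The symplectic form takes the value 1 on this element and vanishes on every $\Lambda^2V_j$. Hence
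$$\dim\Big(B\big/\sum B_j\Big)<\dim\Big(\Lambda V\big/\sum\Lambda V_j\Big).\tag{8}$$

**Step 2: the fan.** Take a complete fan in $\mathbb R^2$ with primitive ray generators $u_j$, $j\in\mathbb Z/7$, in cyclic order. In $\mathbb R^6=\mathbb R^2\otimes\mathbb R^3$, let $\tau_j$ be the cone spanned by the vectors $u_j\otimes e_k$, $k=1,2,3$. The seven simplicial cones $\tau_j+\tau_{j+1}$ generate a subfan of the threefold product fan. Consecutive ones meet in a cone $\tau_j$, and the others meet in $0$.

Replace $u_j\otimes e_k$ by $N\,u_j\otimes e_k+a_{jk}$, where $N$ is a large even integer. Choose the $a_{jk}\in\mathbb Z^6$ so that, for each $j$:

* modulo 2 they form a basis of the annihilator of $V_j$ in $G=\mathbb Z^6/2$;
* their images in $\mathbb Z^6/(u_j\otimes\mathbb Z^3)\cong\mathbb Z^3$ have determinant $\pm$ a power of 2.

The second condition can be met because every square matrix over $\mathbb F_2$ has such a lift: diagonalize by elementary operations, lift these operations, and replace the diagonal zeros by 2.

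The new generators of $\tau_j$ are independent modulo every prime, so $\tau_j$ is smooth. For large $N$ the rays move only slightly, so we still have a simplicial fan with the same combinatorics. Subdivide it to a smooth fan without changing its smooth cones [CLS, Theorem 11.1.9].

Let $X$ be the resulting toric variety, with data $(K,\lambda)$. The rays span the lattice, so $X(\mathbb R)\simeq Y$. We have $K=L_1\cup\dots\cup L_7$, where each $L_j$ triangulates a 5-simplex. The intersection $L_{j-1}\cap L_j$ is a triangle, again denoted $\tau_j$, and $V_{\tau_j}=V_j$. All other pairwise intersections are $\{\emptyset\}$.

**Step 3: the real points.** Let $D$ stand for either $C/2$ or $I$, regarded as a functor of the simplicial complex. The sequence
$$0\to D(K)\to\bigoplus_jD(L_j)\to\bigoplus_jD(\tau_j)\to D(\{\emptyset\})\to0$$
is exact, as one checks on each face. Its maps are restriction, consecutive differences, and summation.

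The cohomology of $D(\tau_j)$ lies in degree 0, where it equals $B_j$ or $\Lambda V_j$, respectively. Indeed, $D(\tau_j)$ is the tensor product of that space with three copies of a surjection $\mathbb F_2^2\to\mathbb F_2$.

Let $Q_D$ be the corresponding quotient in (8). We obtain an exact sequence
$$\bigoplus_jH^1D(L_j)\to Q_D\to H^2D(K)\to\bigoplus_jH^2D(L_j)\to0,$$
and isomorphisms $H^qD(K)\cong\bigoplus_jH^qD(L_j)$ for $q\ge3$.

Each $L_j$ has $\delta=0$. So $H^q(I_p(L_j))=0$ for $p\ne q$, and $\dim H^qD(L_j)=h_q(L_j)$ for both choices of $D$.

For $D=I$, the first map in the exact sequence vanishes: its source has weight 1, and the weight-1 part of its target is $V/\sum V_j=0$. Now (8) gives $\dim H^2(Y;\mathbb F_2)<\dim H^2(I(K))$. Hence
$$\dim H^*(X(\mathbb R);\mathbb F_2)<\dim H^*(I(K)).$$

**Step 4: the complex points.** Filter $X(\mathbb C)$ by the open unions of the orbits of codimension at most $q$. The orbit belonging to $\sigma$ has mod 2 cohomology $\Lambda V_\sigma$, and the residue maps are the $\iota_i$. By the Thom isomorphism, the resulting spectral sequence has $E_1=I(K)$, with $I_p^q$ in total degree $p+q$. The differential $d_r$ raises $q$ by $r$.

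The analogous spectral sequences for the $L_j$ degenerate at $E_2$, since their $E_2$-terms lie in even total degrees. For $K$, the column $q=0$ of $E_2$ is spanned by $1$, which survives. Every other $d_r$ with $r\ge2$ lands in a column $q\ge3$. There, restriction to the $L_j$ is injective by Step 3. By naturality and induction on $r$, all these differentials vanish. Hence
$$\dim H^*(X(\mathbb C);\mathbb F_2)=\dim H^*(I(K)),$$
which proves Theorem D. ∎

**Remark.** The proof of [Fr, Theorem 1.2] identifies $A/2$ with a Koszul complex on the basis of the differentials of the linear functions. For $u,v\in V$, however, (5) gives
$$d(uv)=(du)\,v+(dv)\,u+\sum_iu(\lambda_i)v(\lambda_i)\,t_i .$$
The last term is absent from the Koszul differential. Theorem D shows that such terms can change the cohomology.

## References

[BFMH] F. Bihan, M. Franz, C. McCrory, J. van Hamel, *Is every toric variety an M-variety?*, Manuscripta Math. 120 (2006), 217–232.

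[BO] P. Berthelot, A. Ogus, *Notes on Crystalline Cohomology*, Princeton Univ. Press, 1978, §8.

[CC] L. Cai, S. Choi, *Integral cohomology groups of real toric manifolds and small covers*, Mosc. Math. J. 21 (2021); arXiv:1604.06988.

[CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, Amer. Math. Soc., 2011.

[CP] S. Choi, H. Park, *On the cohomology and their torsion of real toric objects*, Forum Math. 29 (2017), 543–553.

[DJ] M. Davis, T. Januszkiewicz, *Convex polytopes, Coxeter orbifolds and torus actions*, Duke Math. J. 62 (1991), 417–451.

[Fa] F. Fan, *On the integral cohomology of real toric manifolds*, arXiv:2509.06059.

[Fr] M. Franz, *The cohomology rings of real toric spaces and smooth real toric varieties*, Proc. Roy. Soc. Edinburgh Sect. A 152 (2022). Theorem numbers refer to arXiv:2008.08961.

[Ho] V. Hower, *A counterexample to the maximality of toric varieties*, arXiv:math/0611925.

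[LLX] H. Liu, T. Liu, G. Xu, *A fan algorithm for Chow–Witt rings of smooth projective toric varieties*, arXiv:2609.26082.

[LP] H. Liu, K. Peng, *Cellular $\mathbb A^1$-homology of smooth toric varieties*, arXiv:2505.04520.

[LPS] R. Lutowski, J. Popko, A. Szczepański, *Spin$^c$ structures on Hantzsche–Wendt manifolds*, arXiv:2103.01051.

[NS] I. Novik, E. Swartz, *Socles of Buchsbaum modules, complexes and posets*, Adv. Math. 222 (2009).

[RS] J. P. Rossetti, A. Szczepański, *Generalized Hantzsche–Wendt flat manifolds*, arXiv:math/0208205.

[Sc] P. Schenzel, *On the number of faces of simplicial complexes and the purity of Frobenius*, Math. Z. 178 (1981).

[St] R. Stanley, *Combinatorics and Commutative Algebra*, 2nd ed., Birkhäuser, 1996.

[ST] A. Suciu, A. Trevisan, *Real toric varieties and abelian covers of generalized Davis–Januszkiewicz spaces*, preprint, 2012.
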